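\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=27mm]{geometry}

\newcommand{\h}{\mathcal{H}}
\newcommand{\he}{\mathcal{H}_{(E)}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\par\medskip}

\title{Hopf Dyson-Schwinger equations and Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

ABSTRACT. We give a short proof of Foissy's classification of the combinatorial Dyson-Schwinger equations,
with any number of grafting operators, whose solution generates a Hopf subalgebra.
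By Taylor's formula, this property holds exactly when the elementary differentials of the trees of each degree
are multiples of one invertible series. The two families of the classification follow from this criterion,
applied to roots with one or two children, and the criterion also gives the converse.
We then identify the Hopf subalgebras and extend the method to systems.

\tableofcontents

\section*{Introduction}

The Green functions of a Quantum Field Theory satisfy fixed-point equations, written with operators which insert
Feynman graphs into primitive graphs. In the model of Connes and Kreimer \cite{Bergbauer,Connes}, graphs become decorated rooted trees,
and insertion into a primitive graph with $j$ loops becomes the operator $B_j$ of grafting on a root of degree $j$.
A combinatorial Dyson-Schwinger equation then reads:
$$(E):\quad x=\sum_{j\in J}B_j(f_j(x)),$$
where $J\subseteq\N^*$ may be infinite and the $f_j\in K[[h]]$ have constant term $1$.
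It is called \emph{Hopf} if the homogeneous components of its solution generate a Hopf subalgebra.
A standard example, from \cite{Bergbauer}, is given by $f_j=(1+h)^{j+1}$.

Foissy found all the Hopf equations, first for one operator \cite{FoissyOne}, then in general \cite{Foissy}.
The main theorem of \cite{Foissy} (theorem 12 there, with its converse in corollary 20 and proposition 21) states that they form two families:
\begin{enumerate}
\item $f_j=(1-\mu h)Q^j$ for all $j\in J$, where $Q=(1-\mu h)^{-\lambda/\mu}$, or $Q=e^{\lambda h}$ if $\mu=0$.
\item $f_j=1+\alpha h$ if a fixed integer $m$ divides $j$, and $f_j=1$ otherwise.
\end{enumerate}
His proof that the list is complete introduces structure constants for the removal of a leaf and computes them on three families of trees.
The constant $f_j$'s then require a separate study of three auxiliary equations.
For the converse, he uses the freeness of the pre-Lie algebra of rooted trees, the Oudom-Guin construction
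and the duality with the Grossman-Larson algebra; the pre-Lie approach is developed further in \cite{FoissyNotes,FoissyMulti}.
Coproduct formulas for equations of the first family, or for variants of them, have also been obtained in other ways
\cite{Bergbauer,Galvez,Hoffman,Kock,Olson}. These concern the converse; we know of no essentially different proof that the list is complete.\\

The purpose of this text is to obtain both implications from one elementary observation. To a tree $t$ is attached its elementary differential $P_t\in K[[h]]$:
up to a nonzero scalar, it is a product over the vertices, where a vertex decorated by $j$ with $k$ children contributes the $k$-th derivative of $f_j$.
In the second section, Taylor's formula gives, for any equation:
$$\Delta(x)=x\otimes 1+\sum_t P_t(x)\otimes t.$$
So $(E)$ is Hopf if, and only if, for each $n$, the $P_t$'s of the trees of degree $n$ are multiples of one series $g_n$ with constant term $1$
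(proposition \ref{criterion}).

The classification is proved in the third section (theorem \ref{main}). If some $f_j''$ is nonzero, then $g_{n+p+j}$ is proportional to $f_j''g_ng_p$.
This forces $(g_n)$ to be a geometric sequence, and gives the first family. If all the $f_j$'s are affine, then $(g_n)$ is periodic, and this gives the second family.
No coefficient of the solution is computed, and the constant $f_j$'s need no separate study.
The proof is contained in sections \ref{s2} and \ref{s3}, and relies only on the definitions recalled in section \ref{s1}.

The last two sections are complements. In the fourth one, we recover the description of the Hopf subalgebras and of their dual pre-Lie algebras.
In the fifth one, we consider systems with an operator of degree $1$ in each equation;
one formula (theorem \ref{systems}) replaces the separate computations of \cite{Foissy} for fundamental and quasi-cyclic systems.\\

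Several ingredients are borrowed. Elementary differentials go back to Cayley \cite{Cayley} and Butcher \cite{Butcher},
and their link with the Connes-Kreimer algebra was pointed out by Brouder \cite{Brouder}; lemma \ref{taylor} is the classical expansion of a fixed point as a Butcher series,
applied to $\Delta(x)$. The same products over vertices underlie the Hopf algebras of multi-indices, see \cite{FoissyIndices}.
The terms $f_j(x)\otimes B_j(1)$ of $\Delta(x)$ are used in \cite[lemmas 3 and 4]{Foissy} to normalize the equation,
and proposition \ref{criterion} extends that argument to all trees. Two arithmetical devices also come from \cite{Foissy}:
reading a degree $ab$ in two ways (lemma 9 there), and defining $m$ as a greatest common divisor (end of the proof of theorem 12).\\

{\bf Notations.} \begin{enumerate}
\item The base field $K$ has characteristic zero, and $\N^*=\{1,2,\ldots\}$.
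\item We write $u\sim v$ if $u=cv$ for a nonzero scalar $c$.
\item $U=1+hK[[h]]$ is the multiplicative group of series with constant term $1$.
For any $a\in\N^*$, an element $u\in U$ has a unique $a$-th root in $U$, namely $u^{1/a}=\exp(\frac1a\log u)$.
\item For $\lambda,\mu\in K$, we denote by $Q_{\lambda,\mu}$ the unique $Q\in U$ such that $(1-\mu h)Q'=\lambda Q$.
It is $(1-\mu h)^{-\lambda/\mu}$ if $\mu\neq0$, and $e^{\lambda h}$ if $\mu=0$.
\end{enumerate}

\section{Recalls}
\label{s1}

\subsection{Decorated rooted trees}

We fix a nonempty set $J\subseteq\N^*$. By a \emph{tree} we mean an isomorphism class of finite rooted trees, each vertex $v$ carrying a decoration $d(v)\in J$.
The \emph{degree} $|t|$ of a tree is the sum of its decorations. The number of children of $v$ is denoted by $k(v)$,
and a \emph{ladder} is a tree with $k(v)\leq1$ for all $v$.

Let $\h$ be the polynomial algebra on the set of trees; its monomials are called forests. It is graded by the degree, with finite-dimensional components.
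For $j\in J$, the linear map $B_j:\h\longrightarrow\h$ joins the roots of a forest to a new root decorated by $j$.
Every tree is $B_j(F)$ for a unique $j$ and a unique forest $F$. The coproduct of \cite{Connes} is the algebra morphism $\Delta:\h\longrightarrow\h\otimes\h$ determined by:
\begin{equation}
\label{cocycle}\Delta(B_j(a))=B_j(a)\otimes1+(Id\otimes B_j)(\Delta(a)).
\end{equation}
It makes $\h$ a graded, connected Hopf algebra, whose counit $\varepsilon$ is the constant term.
As the antipode is computed recursively from $\Delta$, a graded subalgebra $A$ is a Hopf subalgebra as soon as $\Delta(A)\subseteq A\otimes A$.

\subsection{Dyson-Schwinger equations}

Infinite sums are taken in the completions of $\h$ and $\h\otimes\h$ for the degree.
The first one is denoted by $\widehat\h$, and $a(n)$ is the component of degree $n$ of $a\in\widehat\h$.
Given $f_j\in U$ for all $j\in J$, the equation
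$$(E):\quad x=\sum_{j\in J}B_j(f_j(x))$$
expresses $x(n)$ in terms of $x(1),\ldots,x(n-1)$. So it has exactly one solution $x=\sum_{n\geq1}x(n)$, and each $x(n)$ is a linear combination of trees.

\begin{defi}
Let $\he$ be the subalgebra of $\h$ generated by the $x(n)$'s. The equation $(E)$ is \emph{Hopf} if $\he$ is a Hopf subalgebra.
We put $\J=\{n\geq1\mid x(n)\neq0\}$.
\end{defi}

\section{A criterion for Hopf equations}
\label{s2}

\subsection{Coproduct of the solution}

We attach to each tree a series $P_t\in K[[h]]$. If $t=B_j(t_1^{p_1}\ldots t_r^{p_r})$, with $r\geq0$ and $t_1,\ldots,t_r$ distinct trees, then:
\begin{equation}
\label{defP}P_t=f_j^{(p_1+\ldots+p_r)}\prod_{l=1}^r\frac{P_{t_l}^{p_l}}{p_l!},
\end{equation}
where $f^{(k)}$ is the $k$-th derivative of $f$. In particular, $P_{B_j(1)}=f_j$. Unfolding this definition:
\begin{equation}
\label{product}P_t\sim\prod_{v\in t}f_{d(v)}^{(k(v))}.
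\end{equation}

\begin{lemma}\label{taylor}
For any equation $(E)$, the sums being over all trees:
$$\Delta(x)=x\otimes1+\sum_tP_t(x)\otimes t,\qquad x=\sum_tP_t(0)\,t.$$
\end{lemma}

\begin{proof} Put $Y=\Delta(x)-x\otimes1$. We apply $\Delta$ to $(E)$. By (\ref{cocycle}) and Taylor's formula:
$$Y=\sum_{j\in J}(Id\otimes B_j)\big(f_j(x\otimes1+Y)\big)
=\sum_{j\in J}\sum_{k\geq0}(Id\otimes B_j)\left(\big(f_j^{(k)}(x)\otimes1\big)\frac{Y^k}{k!}\right).$$
So $Y=\sum_t y_t\otimes t$ for certain $y_t\in\widehat\h$. For $t$ as in (\ref{defP}), the multinomial expansion of $Y^k$ gives
$y_t=f_j^{(p_1+\ldots+p_r)}(x)\prod_l y_{t_l}^{p_l}/p_l!$. By induction on the degree, $y_t=P_t(x)$.
The second formula follows from the first one by applying $\varepsilon\otimes Id$. \end{proof}

\subsection{The criterion}

\begin{prop}\label{criterion}
The equation $(E)$ is Hopf if, and only if, there are series $g_n\in U$, $n\geq1$, such that $P_t\in Kg_{|t|}$ for every tree $t$. In this case:
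\begin{equation}
\label{coproduct}\Delta(x)=x\otimes1+\sum_{n\geq1}g_n(x)\otimes x(n).
\end{equation}
\end{prop}

\begin{proof} $\Longleftarrow$. As $g_n(0)=1$, we have $P_t=P_t(0)g_{|t|}$, and lemma \ref{taylor} gives (\ref{coproduct}).
All the homogeneous components of its right-hand side belong to $\he\otimes\he$.

$\Longrightarrow$. A product of $r$ elements $x(p)$ is a combination of forests with $r$ trees.
So the only combinations of trees of degree $n$ in $\he$ are the multiples of $x(n)$.
By hypothesis and lemma \ref{taylor}, the homogeneous components of $\sum_{|t|=n}P_t(x)\otimes t$ belong to $\h\otimes\he$.
This sum is therefore $z_n\otimes x(n)$ for some $z_n\in\widehat\h$, that is:
$$P_t(x)=P_t(0)z_n\quad\mbox{ if }|t|=n.$$
Fix $j\in J$, and let $\pi:\widehat\h\longrightarrow K[[h]]$ be the continuous algebra morphism which sends $B_j(1)$ to $h$ and all the other trees to $0$.
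Then $\pi(x)=h$, so $P_t=P_t(0)\pi(z_n)$. If $P_t(0)\neq0$ for some $t$ of degree $n$, this shows that $\pi(z_n)\in U$, and we take $g_n=\pi(z_n)$.
Otherwise all these $P_t$'s are zero, and we take $g_n=1$. \end{proof}

\section{Classification of Hopf equations}
\label{s3}

In the next two lemmas, $(E)$ is Hopf and the $g_n$'s are given by proposition \ref{criterion}.
Then $n\in\J$ if, and only if, some tree $t$ of degree $n$ satisfies $P_t\neq0$; for such a tree, $P_t\sim g_n$.
The trees with one vertex show that $J\subseteq\J$ and that $g_j=f_j$ for $j\in J$.

Let $j\in J$ and $n,p\in\J$, and choose trees $s,t$ of degrees $n,p$ with $P_s,P_t\neq0$.
As $K[[h]]$ is a domain, the trees $B_j(s)$ and $B_j(st)$ give two rules:
\begin{align}
\label{R1}&\mbox{if }f_j'\neq0,&&\mbox{then }n+j\in\J&&\mbox{and}\quad g_{n+j}\sim f_j'\,g_n;\\
\label{R2}&\mbox{if }f_j''\neq0,&&\mbox{then }n+p+j\in\J&&\mbox{and}\quad g_{n+p+j}\sim f_j''\,g_ng_p.
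\end{align}

\subsection{Non affine formal series}

\begin{lemma}\label{nonaffine}
If $f_j''\neq0$ for some $j\in J$, there are $\lambda,\mu\in K$ such that $g_n=(1-\mu h)Q_{\lambda,\mu}^n$ for all $n\in\J$.
\end{lemma}

\begin{proof} By (\ref{R2}), $f_j''(0)\neq0$, and $R=f_j''/f_j''(0)$ satisfies $g_{n+p+j}=Rg_ng_p$ for all $n,p\in\J$.
So the set $\J+j$ is stable under addition, and the map $\varphi:\J+j\longrightarrow U$ given by $\varphi(n+j)=Rg_n$ satisfies $\varphi(a+b)=\varphi(a)\varphi(b)$.
Hence $\varphi(a)^b=\varphi(ab)=\varphi(b)^a$, so $Q=\varphi(a)^{1/a}$ does not depend on $a$. Putting $G=Q^j/R\in U$, we obtain:
$$g_n=GQ^n\quad\mbox{ for all }n\in\J.$$
Rule (\ref{R1}) now reads $f_j'\sim Q^j$. Differentiating, $Q^{j-1}Q'\sim f_j''\sim R=Q^j/G$, so $GQ'=\lambda Q$ for a scalar $\lambda$. Therefore:
$$Q^j\sim f_j'=(GQ^j)'=(G'+\lambda j)Q^j.$$
So $G'$ is a constant $-\mu$. Thus $G=1-\mu h$, and $GQ'=\lambda Q$ means that $Q=Q_{\lambda,\mu}$. \end{proof}

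\subsection{Affine formal series}

\begin{lemma}\label{affine}
Assume that $f_j''=0$ for all $j\in J$, and that $J'=\{j\in J\mid f_j\neq1\}$ is nonempty. Let $m=\gcd(J')$.
There is $\alpha\neq0$ such that, for all $j\in J$, $f_j=1+\alpha h$ if $m\mid j$, and $f_j=1$ otherwise.
\end{lemma}

\begin{proof} For $j\in J'$, $f_j'$ is a nonzero constant. By (\ref{R1}), adding an element of $J'$ to $n\in\J$ keeps it in $\J$ and does not change $g_n$.
Fix $i\in J'$, write $f_i=1+\alpha h$, and let $j\in J$. If $m\mid j$, then $j-i$ belongs to the subgroup of $\mathbb{Z}$ generated by $J'$.
So $j+a=i+b$, where $a$ and $b$ are (possibly empty) sums of elements of $J'$, and $f_j=g_{j+a}=g_{i+b}=f_i$.
If $m\nmid j$, then $j\notin J'$, so $f_j=1$. \end{proof}

\subsection{The two families}

\begin{theo}[Foissy]\label{main}
Let $J\subseteq\N^*$ and, for all $j\in J$, let $f_j\in K[[h]]$ with $f_j(0)=1$.
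The equation $x=\sum_{j\in J}B_j(f_j(x))$ is Hopf if, and only if, it is of one of the following types:
\begin{enumerate}
\item For some $\lambda,\mu\in K$:
$$x=\sum_{j\in J}B_j\left((1-\mu x)Q_{\lambda,\mu}(x)^j\right).$$
\item For some $m\geq1$ and some nonzero $\alpha\in K$:
$$x=\sum_{j\in J,\ m\mid j}B_j(1+\alpha x)+\sum_{j\in J,\ m\nmid j}B_j(1).$$
\end{enumerate}
For the first type, (\ref{coproduct}) holds with $g_n=(1-\mu h)Q_{\lambda,\mu}^n$.
For the second type, it holds with $g_n=1+\alpha h$ if $m\mid n$, and $g_n=1$ otherwise.
\end{theo}

\begin{proof} $\Longrightarrow$. If all the $f_j$'s are equal to $1$, the equation is of the first type, with $\lambda=\mu=0$.
Otherwise, lemma \ref{nonaffine} or lemma \ref{affine} applies.

$\Longleftarrow$. We check the condition of proposition \ref{criterion} with the announced $g_n$'s.

For the first type, put $G=1-\mu h$ and $Q=Q_{\lambda,\mu}$. For any integer $a$, the derivative of $G^aQ^j$ is $(\lambda j-\mu a)G^{a-1}Q^j$,
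so $f_j^{(k)}\in KG^{1-k}Q^j$. A tree has one more vertex than it has edges, so $\sum_v(1-k(v))=1$. By (\ref{product}), $P_t\in KGQ^{|t|}$.

For the second type, let $t$ be a tree with $P_t\neq0$. By (\ref{product}), each vertex which is not a leaf has exactly one child,
is decorated by a multiple of $m$, and contributes the factor $\alpha$.
So $t$ is a ladder, the decoration $j$ of its leaf is congruent to $|t|$ modulo $m$, and $P_t\sim f_j=g_{|t|}$. \end{proof}

{\bf Remark.} The statement in \cite{Foissy} also allows $m=0$. Then all the $f_j$'s are $1$, and the equation is already of the first type.

\section{Structures associated to Hopf equations}

In this section, $(E)$ is Hopf and the $g_n$'s are those of theorem \ref{main}.
The $x(n)$'s, $n\in\J$, are linearly independent combinations of trees, so they freely generate the commutative algebra $\he$.

\subsection{The Hopf subalgebra of an equation of the first type}

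The Fa\`a di Bruno Hopf algebra is $\h_{FdB}=K[a_1,a_2,\ldots]$, with $a_n$ of degree $n$ and
$\Delta(a)=\sum_{n\geq0}a^{n+1}\otimes a_n$, where $a_0=1$ and $a=\sum_{n\geq0}a_n$.
The Hopf algebra of symmetric functions is $Sym=K[p_1,p_2,\ldots]$, with $p_n$ primitive of degree $n$.
The following result contains \cite[corollary 20]{Foissy}.

\begin{cor}
Let $(E)$ be of the first type. Then $\he$ is a quotient of $\h_{FdB}$ if $\lambda\neq0$, and of $Sym$ if $\lambda=0$.
The quotient map is an isomorphism when $\J=\N^*$. This is the case if $J=\N^*$, or if $1\in J$ and $\lambda\neq\mu$, or if $1,2\in J$ and $\lambda=\mu\neq0$.
\end{cor}

\begin{proof} Put $Q=Q_{\lambda,\mu}$ and $y=Q(x)$. The map $\theta(z)=\sum_{n\geq0}y^n\otimes z(n)$ is a continuous algebra morphism on $\widehat\h$.
Formula (\ref{coproduct}) reads $\Delta(x)=u+v-\mu uv$, with $u=x\otimes1$ and $v=\theta(x)$; note that $1-\mu\Delta(x)=(1-\mu u)(1-\mu v)$.

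If $\lambda\neq0$, the explicit form of $Q$ gives:
$$\Delta(y)=Q(u)Q(v)=(y\otimes1)\theta(y)=\sum_{n\geq0}y^{n+1}\otimes y(n).$$
So $a_n\mapsto y(n)$ is a Hopf algebra morphism. If $\lambda=0$, then $v=1\otimes x$.
The series $L=\sum_{k\geq1}\mu^{k-1}h^k/k$ satisfies $L(u+v-\mu uv)=L(u)+L(v)$, so $L(x)$ is primitive and $p_n\mapsto L(x)(n)$ is a Hopf algebra morphism.
In both cases, the $n$-th generator is sent to $cx(n)$, with $c\neq0$, plus a polynomial in $x(1),\ldots,x(n-1)$.
Hence the morphism is onto $\he$, and it is injective if $\J=\N^*$.

If $J=\N^*$, then $\J=\N^*$. In the two other cases, as $f_j'(0)=\lambda j-\mu$, we apply (\ref{R1}) repeatedly, with $j=1$ and $j=2$ respectively. \end{proof}

\subsection{The dual pre-Lie algebra}

For $n\in\J$, let $e_n$ be the linear form on $\he$ giving the coefficient of $x(n)$ in the basis of monomials; we put $e_n=0$ if $n\notin\J$.
These forms span the Lie algebra $\g$ of primitive elements of the graded dual of $\he$.
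In characteristic zero, a graded, connected, cocommutative Hopf algebra is the enveloping algebra of its primitive elements \cite{Milnor},
so this dual is the enveloping algebra of $\g$. The bracket of $\g$ is the antisymmetrization of the product:
$$e_i\circ e_j=(e_i\otimes e_j)\big(\Delta(x(i+j))\big)\,e_{i+j}.$$

\begin{cor}
Let $i,j\in\J$. For the first type, $e_i\circ e_j=(\lambda j-\mu)e_{i+j}$, and $\circ$ is left pre-Lie.
For the second type, $e_i\circ e_j$ is $\alpha e_{i+j}$ if $m\mid j$ and $0$ otherwise, and $\circ$ is associative.
\end{cor}

\begin{proof} By (\ref{coproduct}), $e_i\circ e_j=c_je_{i+j}$ with $c_j=g_j'(0)$, and $i+j\in\J$ whenever $c_j\neq0$. Hence:
$$(e_i\circ e_j)\circ e_k-e_i\circ(e_j\circ e_k)=c_k(c_j-c_{j+k})e_{i+j+k}.$$
For the first type, this is $-\lambda kc_ke_{i+j+k}$, which is symmetric in $i$ and $j$. For the second type, it is zero. \end{proof}

\section{Extension to systems}

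\subsection{The criterion for systems}

Let $I$ be a finite set and, for $i\in I$, let $J_i\subseteq\N^*$ be nonempty. The decorations are now the pairs $(i,q)$ with $q\in J_i$, and $(i,q)$ has degree $q$.
A tree has \emph{type} $i$ if its root is decorated by some $(i,q)$. We consider the system in $x=(x_i)_{i\in I}$:
$$(S):\quad x_i=\sum_{q\in J_i}B_{(i,q)}(f_{i,q}(x)),\qquad i\in I,$$
where the $f_{i,q}\in K[[h_j,\,j\in I]]$ have constant term $1$. It is Hopf if the $x_i(n)$'s generate a Hopf subalgebra.
We put $\partial_j=\partial/\partial h_j$ and define $P_t$ by (\ref{defP}), the first factor being replaced by
$\partial_{j_1}^{p_1}\ldots\partial_{j_r}^{p_r}f_{i,q}$, where $(i,q)$ decorates the root and $j_l$ is the type of $t_l$.

\begin{prop}\label{criterionS}
The system $(S)$ is Hopf if, and only if, there are series $g_{i,n}$ with constant term $1$ such that $P_t\in Kg_{i,n}$
for every tree $t$ of type $i$ and degree $n$. In this case, $f_{i,q}=g_{i,q}$ for all $q\in J_i$.
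\end{prop}

\begin{proof} With Taylor's formula in several variables, the proof of lemma \ref{taylor} gives
$\Delta(x_i)=x_i\otimes1+\sum P_t(x)\otimes t$ and $x_i=\sum P_t(0)t$, the sums being over the trees of type $i$.
The only combinations of trees of type $i$ and degree $n$ in the subalgebra are the multiples of $x_i(n)$.
The proof of proposition \ref{criterion} then applies: we choose one $q_i\in J_i$ for each $i$, and let $\pi$ send $B_{(i,q_i)}(1)$ to $h_i$
and all the other trees to $0$. \end{proof}

{\bf Example.} Take $f_{i,q}=(1-\beta_ih_i)Q^q$, where $Q=\prod_jQ_{b_j,\beta_j}(h_j)$ and the $b_j,\beta_j$ are any scalars.
As in the proof of theorem \ref{main}, each derivation $\partial_j$ contributes a scalar and a factor $(1-\beta_jh_j)^{-1}$,
which cancels the factor $1-\beta_jh_j$ of the corresponding child. So $P_t\in K(1-\beta_ih_i)Q^{|t|}$ for $t$ of type $i$, and $(S)$ is Hopf.
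This contains \cite[corollary 24]{Foissy}.

\subsection{Systems with an operator of degree 1 in each equation}

We now assume that, for all $i$, $1\in J_i$ and $f_i=f_{i,1}$ is not constant.
The \emph{truncation} of $(S)$ is the system $x_i=B_{(i,1)}(f_i(x))$, $i\in I$.
Hopf systems of this last form are classified in \cite{FoissySystems}. That classification is an input of \cite{Foissy}, and we do not reprove it:
the question is to find the other $f_{i,q}$'s from the truncation.

We write $i\to j$ if $\partial_jf_i\neq0$. As no $f_i$ is constant, paths of any length start from each $i\in I$.

\begin{theo}\label{systems}
The system $(S)$ is Hopf if, and only if, its truncation is Hopf and, for all $i\in I$ and $q\in J_i$, there is a path $i=i_1\to\ldots\to i_q$ such that:
\begin{equation}
\label{path}f_{i,q}\sim(\partial_{i_2}f_{i_1})\ldots(\partial_{i_q}f_{i_{q-1}})\,f_{i_q}.
\end{equation}
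In this case, (\ref{path}) holds for every such path.
\end{theo}

\begin{proof} The right-hand side of (\ref{path}) is nonzero, and is equal to $P_s$, where $s$ is the ladder decorated by $(i_1,1),\ldots,(i_q,1)$ from the root upwards.

$\Longrightarrow$. The condition of proposition \ref{criterionS} holds in particular for the trees of the truncation, which is therefore Hopf.
Moreover, $f_{i,q}=g_{i,q}\sim P_s$ for every such ladder $s$.

$\Longleftarrow$. Let the $g_{i,n}$'s be the series given by proposition \ref{criterionS} for the truncation.
Thanks to the ladders, $g_{i,n}\sim P_s$ for some tree $s$ of the truncation, of type $i$ and degree $n$.
Let $t=B_{(i,q)}(t_1\ldots t_k)$, with $t_l$ of type $j_l$. We prove that $P_t\in Kg_{i,|t|}$ by induction on $|t|$.
By (\ref{path}) and the induction hypothesis, $P_t$ is a scalar multiple of
$$P_{s_1}\ldots P_{s_k}\,\partial_{j_1}\ldots\partial_{j_k}P_s,$$
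where $s,s_1,\ldots,s_k$ are trees of the truncation, $s$ has type $i$ and degree $q$, and $s_l$ has the type and the degree of $t_l$.
The Leibniz rule distributes the derivations among the vertices of $s$. Each resulting term is a scalar multiple of $P_{s'}$,
where $s'$ is obtained by attaching each $s_l$ to the vertex which receives $\partial_{j_l}$.
As $s'$ is a tree of the truncation, of type $i$ and degree $|t|$, $P_{s'}\in Kg_{i,|t|}$. \end{proof}

\begin{cor}\label{fundamental}
Let $(S)$ be Hopf.
\begin{enumerate}
\item If $q\in J_i$, $i=i_1\to\ldots\to i_q$ and $f_{i_1},\ldots,f_{i_{q-1}}$ are affine, then $f_{i,q}=f_{i_q}$.
\item Let $C\subseteq I$ and $\mathcal{R}=K[[h_j,\,j\in C]]$. Assume given scalars $\beta_j$, $j\in C$, a series $Q\in\mathcal{R}$
and a map $\ell:I\longrightarrow\N$, such that:
\begin{enumerate}
\item if $j\in C$, then $\ell(j)=0$ and $f_j=(1-\beta_jh_j)Q$;
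\item if $\ell(i)=0$ and $i\to j$, then $j\in C$ and $(1-\beta_jh_j)\partial_jf_i\sim f_i$;
\item if $\ell(i)>0$ and $i\to j$, then $\ell(j)=\ell(i)-1$ and $\partial_jf_i\in\mathcal{R}$.
\end{enumerate}
Then there are $G_i\in\mathcal{R}$ such that $f_{i,q}=G_iQ^q$ for all $q\in J_i$ with $q>\ell(i)$.
If $\ell(i)=0$, then $G_i=f_i/Q$. If $\ell(i)>0$ and $i\to j$, then $G_i\sim(\partial_jf_i)G_j/Q$.
\end{enumerate}
\end{cor}

\begin{proof} 1. The derivatives in (\ref{path}) are nonzero constants.

2. For any $q\geq1$, the right-hand side of (\ref{path}) is a nonzero multiple of $g_{i,q}$. If $\ell(i)=0$, then $f_i\in\mathcal{R}$ by (b), and (a) and (b) give:
$$g_{i,q}=f_i\prod_{l=2}^q\frac{f_{i_l}}{1-\beta_{i_l}h_{i_l}}=f_iQ^{q-1}.$$
If $q>\ell(i)>0$ and $i\to j$, then $g_{i,q}\sim(\partial_jf_i)g_{j,q-1}=(\partial_jf_i)G_jQ^{q-1}$, by (c) and an induction on $\ell(i)$. \end{proof}

{\bf Remarks.} We compare with \cite[section 5]{Foissy}, whose notations are used here.
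\begin{enumerate}
\item The first point applies to all quasi-cyclic truncations, as their $f_i$'s are affine.
It gives theorem 27 of \cite{Foissy}, where the coefficient $b^{(i)}_q$ should be read as $b^{(i)}_q/b^{(i)}_{q-1}$.
It also gives the first two items of proposition 25 there.
\item The formulas defining an extended fundamental truncation \cite[definition 22]{Foissy} satisfy (a), (b) and (c),
where $\ell$ is the level, $C=I_0\cup J_0\cup K_0$, $\beta_j=1$ on $J_0$ and $\beta_j=0$ on $K_0$.
So the second point gives theorem 23 of \cite{Foissy}, with one correction. For an extension vertex $i\to j$, we find $G_i=G_j/Q$,
whereas the last items of theorem 23 and proposition 25 amount to $G_i=1/Q$.
For example, if $f_1=(1-h_1)^{-1}$ and $f_2=1+h_1$, then $Q=(1-h_1)^{-2}$, and (\ref{path}) forces $f_{2,2}=f_1$, not $Q$.
\end{enumerate}

\end{document}
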